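\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cMp}{\mathcal{M}_p}
\newcommand{\law}{\operatorname{law}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Uniqueness for infinite horizon Hamilton-Jacobi equations in the Wasserstein spaces}
\author{Claude}
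\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Kim showed that, for large discount rates, infinite horizon value functions on the $p$th Wasserstein space are viscosity solutions in the sense of Gangbo, Nguyen and Tudorascu. We find the optimal range of discount rates and prove uniqueness in an optimal growth class, for every $p\in(1,\infty)$ and for merely continuous potentials. We also prove the conjecture of Hynd and Kim that minimizing paths are the gradient flows of the value function. The main tool for uniqueness is a mean value inequality. It also shows that, for convex coercive Hamiltonians, continuous intrinsic solutions are the same as solutions of the equation lifted to $L^p$. Examples show that neither continuity nor convexity can be dropped.
\end{abstract}

\section{Introduction}

Let $p\in(1,\infty)$, $1/p+1/q=1$ and $\delta>0$. For a suitable potential $V$ on $\R^d$, two facts are basic to the study of the value function
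$$
u(x)=\inf\left\{\int_0^\infty e^{-\delta t}\left(\frac1p|\dot\gamma(t)|^p-V(\gamma(t))\right)dt:\ \gamma(0)=x\right\}.
$$
First, $u$ is the only viscosity solution of $\delta u+\frac1q|\nabla u|^q+V=0$ with appropriate growth. Second, a path is minimizing exactly when $|\dot\gamma|^{p-2}\dot\gamma=-\nabla u(\gamma)$. Our purpose is to establish both facts in the space of probability measures.

Let $\cMp$ be the space of Borel probability measures on $\R^d$ with finite $p$th moment. We write $W_p$ for its Wasserstein metric, $B_r(\mu)$ for open balls, and $\Gamma_0(\mu,\nu)$ for the set of optimal plans \cite{AGS}. Throughout, the potential satisfies
\begin{equation}\label{Vgrowth}
\cV\in C(\cMp),\qquad \cV(\mu)\le \alpha W_p(\mu,\varrho)^p+\beta
\end{equation}
for some $\varrho\in\cMp$ and $\alpha,\beta\in\R$. The action of a path $\sigma$ with metric derivative $\|\dot\sigma\|$ is
$$
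\A_T(\sigma):=\int_0^Te^{-\delta t}\left(\frac1p\|\dot\sigma(t)\|^p-\cV(\sigma(t))\right)dt,\qquad T\in[0,\infty].
$$
Let $AC_{p,\delta}(\cMp)$ consist of the locally absolutely continuous paths with $\int_0^\infty e^{-\delta t}\|\dot\sigma\|^pdt<\infty$. Hynd and Kim \cite{HK} studied the \emph{generalized value function}
$$
\cU(\mu):=\inf\{\A_\infty(\sigma):\sigma\in AC_{p,\delta}(\cMp),\ \sigma(0)=\mu\}
$$
and the Hamilton-Jacobi equation
\begin{equation}\label{HJE}
\delta\cU+\frac1q\|\nabla\cU\|^q_{L^q(\mu)}+\cV(\mu)=0,\qquad \mu\in\cMp.
\end{equation}
We use their notion of solution unchanged. It is due to Gangbo, Nguyen and Tudorascu \cite{GNT}.

\begin{defn}\label{ViscDef}
Let $\cF:\cMp\to\R$, and let $\mathrm{CoTan}_\mu\cMp$ be the closure of $\{\nabla\psi:\psi\in C_c^\infty(\R^d)\}$ in $L^q(\mu)$. The \emph{superdifferential} $\nabla^+\cF(\mu)$ is the set of $\xi\in\mathrm{CoTan}_\mu\cMp$ such that
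$$
\cF(\nu)\le\cF(\mu)+\inf_{\pi\in\Gamma_0(\mu,\nu)}\int\xi(x)\cdot(y-x)\,d\pi(x,y)+o(W_p(\mu,\nu))\quad\text{as }\nu\to\mu.
$$
The \emph{subdifferential} is $\nabla^-\cF:=-\nabla^+(-\cF)$. If $\xi$ lies in both sets, $\cF$ is \emph{differentiable} at $\mu$ with $\nabla\cF(\mu)=\xi$.

An upper semicontinuous $\cF$ is a \emph{subsolution} of \eqref{HJE} if
$$
\delta\cF(\mu)+\frac1q\|\xi\|^q_{L^q(\mu)}+\cV(\mu)\le0
$$
for all $\mu$ and $\xi\in\nabla^+\cF(\mu)$. A lower semicontinuous $\cF$ is a \emph{supersolution} if the reverse inequality holds for all $\mu$ and $\xi\in\nabla^-\cF(\mu)$. A \emph{viscosity solution} is both.
\end{defn}

The constants in our main result come from the concave function
$$
g(\kappa):=\delta\kappa-\frac{(p\kappa)^q}{q},\qquad\kappa\ge0.
$$
Its maximum point and maximum value are
$$
\kappa_0:=\frac1p\left(\frac\delta p\right)^{p-1},\qquad \alpha_*:=\frac1p\left(\frac\delta p\right)^p.
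$$
For $\alpha<\alpha_*$, let $\kappa_+$ be the unique root of $g(\kappa)=\alpha$ in $(\kappa_0,\infty)$. When $p=2$, we have $\alpha_*=\delta^2/8$ and $\kappa_+=(\delta+\sqrt{\delta^2-8\alpha})/4$.

The main theorem of \cite{HK} states that $\cU$ is a viscosity solution for large $\delta$; the condition used in its proof is $\alpha<2^{-p}\alpha_*$. Uniqueness is posed there as an open problem.

\begin{thm}\label{mainThm}
Assume \eqref{Vgrowth}.
\begin{enumerate}
\item[(i)] Either $\cU\equiv-\infty$ and \eqref{HJE} has no continuous subsolution, or $\cU$ is a locally Lipschitz viscosity solution and $\cF\le\cU$ for every continuous subsolution $\cF$.
\item[(ii)] If $\alpha\le\alpha_*$, the second alternative holds, and $\cU\ge-\kappa_0W_p(\cdot,\varrho)^p-\beta/\delta$.
\item[(iii)] If $\alpha<\alpha_*$, then $\cU\le\cG$ for every supersolution $\cG$ such that
\begin{equation}\label{class}
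\cG\ge-\kappa W_p(\cdot,\varrho)^p-C\qquad\text{for some }\kappa<\kappa_+\text{ and }C\ge0.
\end{equation}
In particular, $\cU$ is the unique viscosity solution of \eqref{HJE} satisfying \eqref{class}.
\end{enumerate}
\end{thm}

No growth condition is placed on subsolutions, and $\cV$ need not be uniformly continuous or bounded below on bounded sets. The theorem is sharp in three ways. Existence can fail for any $\alpha>\alpha_*$, uniqueness can fail if $\kappa=\kappa_+$ is allowed, and comparison can fail for subsolutions that are only upper semicontinuous. See Examples \ref{PowerEx} and \ref{USCEx}.

Our second result settles the gradient flow conjecture stated in Section 3 of \cite{HK}, where it was verified for certain potentials of the form $\int V\,d\mu$. Recall that the \emph{minimal velocity} of $\sigma$ is the field $v$ with $\partial_t\sigma+\nabla\cdot(\sigma v)=0$ and $\|v(t)\|_{L^p(\sigma(t))}=\|\dot\sigma(t)\|$ for a.e.\ $t$. Set $J(z):=|z|^{p-2}z$ and $J(0):=0$.

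\begin{thm}\label{flowThm}
Assume \eqref{Vgrowth} and $\cU\not\equiv-\infty$. Let $\sigma\in AC_{p,\delta}(\cMp)$ have minimal velocity $v$, and consider the statements:
\begin{enumerate}
\item[(a)] $\sigma$ is a minimizer for $\cU(\sigma(0))$;
\item[(b)] for a.e.\ $t>0$, $\cU$ is differentiable at $\sigma(t)$ and $\nabla\cU(\sigma(t))=-J(v(t))$;
\item[(c)] for a.e.\ $t>0$, $-J(v(t))\in\nabla^-\cU(\sigma(t))$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)$. If $\alpha\le\alpha_*$, the three statements are equivalent.
\end{thm}

The conjecture is the implication $(a)\Rightarrow(c)$ for Lipschitz potentials having directional derivatives. Such potentials satisfy \eqref{Vgrowth} with any $\alpha>0$, so they are covered for every $\delta>0$.

The mechanism behind uniqueness is not special to \eqref{HJE}. To describe it we use the lifting of P.-L. Lions. Let $\Omega=(0,1)$ with Lebesgue measure, $E=L^p(\Omega;\R^d)$ and $E^*=L^q(\Omega;\R^d)$. We write $\ip PX=\E[P\cdot X]$ and denote both norms by $\|\cdot\|$. The \emph{lift} of $\cF$ is $F(X):=\cF(\law X)$. Likewise, $U,V,G$ denote from now on the lifts of $\cU,\cV,\cG$. We write $P\in D^+F(X)$ if
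$$
F(X+Y)\le F(X)+\ip PY+o(\|Y\|),
$$
and set $D^-F:=-D^+(-F)$.

Let $H:E\times\R\times E^*\to\R$ be continuous and satisfy:
\begin{enumerate}
\item[(H1)] $H(X,r,P)$ depends only on $r$ and the joint law of $(X,P)$;
\item[(H2)] $H(Z,s,\cdot)\to H(X,r,\cdot)$ uniformly on bounded sets as $(Z,s)\to(X,r)$;
\item[(H3)] the sublevel sets of $H(X,r,\cdot)$ are convex.
\end{enumerate}
Define $\cH(\mu,r,\xi):=H(X,r,\xi(X))$, where $\law X=\mu$. Sub- and supersolutions of $\cH(\mu,\cF,\nabla\cF)=0$ are understood as in Definition \ref{ViscDef}.

\begin{thm}\label{equivThm}
Let $\cF\in C(\cMp)$. Suppose either that $\cF$ is locally Lipschitz, or that $H(X,r,P)\to\infty$ as $\|P\|\to\infty$, locally uniformly in $(X,r)$. Then $\cF$ is a subsolution of $\cH(\mu,\cF,\nabla\cF)=0$ if and only if
$$
H(X,F(X),P)\le0\qquad\text{for all }X\in E,\ P\in D^+F(X).
$$
It is a supersolution if and only if $H(X,F(X),P)\ge0$ for all $X\in E$ and $P\in D^-F(X)$.
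\end{thm}

The difficulty with Definition \ref{ViscDef} is that a vector field cannot detect the splitting of mass. Much of the literature obtains uniqueness by changing the definition. Ambrosio and Feng \cite{AF} and Gangbo and \'Swi\k{e}ch \cite{GS} use metric slopes, while Bertucci \cite{B} uses semidifferentials that are plans. The closest result to Theorem \ref{mainThm} that we know is due to Bertucci and Lions \cite{BL}. It covers every $p$ and a class of convex, $x$-dependent Hamiltonians, for solutions of the lifted equation. Applied to \eqref{HJE}, their main comparison theorem asks that $\cV$ and the negative parts of the solutions grow at most linearly in $W_p(\cdot,\varrho)$. Theorem \ref{mainThm} treats the weaker Definition \ref{ViscDef} and reaches growth of order $p$ with the best constants.

For $p=2$, Gangbo and Tudorascu \cite{GT} relate Definition \ref{ViscDef} to a lifted equation whose Hamiltonian involves a projection onto the tangent space. Jimenez \cite{J} constructs regular extensions of the Hamiltonian, deduces existence, and proves comparison for the extended equation. Cosso et al.\ \cite{CGKPR} treat uniqueness with smooth test functions, for finite horizon problems with $p=2$, bounded Lipschitz data and a compact control set. Still, the notion of \cite{GNT} is regarded as lacking a comparison principle; see \cite[Section 3.4]{Mo}. Our results show that for \eqref{HJE} the obstruction disappears once subsolutions are continuous. For nonconvex Hamiltonians, even Lipschitz solutions need not be unique (Example \ref{NonconvexEx}). Relations in the spirit of Theorem \ref{flowThm} were obtained by Bonnet and Frankowska \cite{BF} for mean field control problems with differentiable data.

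We leave two matters aside. At the endpoint $\alpha=\alpha_*$ we characterize $\cU$ only as the largest solution, and we do not address the existence of minimizing paths.

Section \ref{PropSec} contains the estimates on $\cU$, and Section \ref{MinSec} the proof of Theorem \ref{flowThm}. The mean value inequality is derived in Section \ref{MVSec}. In Section \ref{HJESec} we prove Theorems \ref{mainThm} and \ref{equivThm} and give the examples. The appendix compares intrinsic and lifted differentials.

\section{Basic properties}\label{PropSec}

We first bound the action from below, and then compute the slope of $\cU$. Given a path $\sigma$, write $R(t):=W_p(\sigma(t),\varrho)$, so that $|\dot R|\le\|\dot\sigma\|$ a.e.

\begin{lem}\label{TailLem}
If $\sigma\in AC_{p,\delta}(\cMp)$, then $e^{-\delta T}R(T)^p\to0$ and $\A_T(\sigma)\to\A_\infty(\sigma)\in(-\infty,\infty]$ as $T\to\infty$.
\end{lem}

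\begin{proof}
The weighted Poincar\'e inequality \cite[Lemma 2.1]{HK} reads
$$
\int_0^\infty e^{-\delta t}|R(t)-R(0)|^pdt\le\left(\frac p\delta\right)^p\int_0^\infty e^{-\delta t}|\dot R|^pdt.
$$
Thus $e^{-\delta t}R^p$ is integrable. Its derivative is integrable by H\"older's inequality, so it tends to $0$. By \eqref{Vgrowth}, the negative part of the integrand of $\A_\infty(\sigma)$ is integrable, which gives the second claim.
\end{proof}

\begin{lem}\label{CalLem}
Let $\kappa\ge0$ and $\theta\in(0,1]$ satisfy $\delta\kappa-\theta^{1-q}(p\kappa)^q/q\ge\alpha$. Then for every $p$-absolutely continuous $\sigma:[0,T]\to\cMp$,
$$
\A_T(\sigma)\ge\kappa e^{-\delta T}R(T)^p-\kappa R(0)^p+\frac{1-\theta}p\int_0^Te^{-\delta t}\|\dot\sigma\|^pdt-\frac\beta\delta(1-e^{-\delta T}).
$$
\end{lem}

\begin{proof}
Young's inequality gives $p\kappa R^{p-1}\|\dot\sigma\|\le\frac\theta p\|\dot\sigma\|^p+\frac1q\theta^{1-q}(p\kappa)^qR^p$. Hence
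$$
\frac d{dt}\left(\kappa e^{-\delta t}R^p\right)\le e^{-\delta t}\left(\frac\theta p\|\dot\sigma\|^p-\alpha R^p\right)\le e^{-\delta t}\left(\frac\theta p\|\dot\sigma\|^p-\cV(\sigma)+\beta\right),
$$
and we integrate over $[0,T]$.
\end{proof}

Taking $\theta=1$, $\kappa=\kappa_0$ and $T\to\infty$, we find
\begin{equation}\label{Ulower}
\cU\ge-\kappa_0W_p(\cdot,\varrho)^p-\beta/\delta\qquad\text{if }\alpha\le\alpha_*.
\end{equation}
For any $\alpha$, constant paths give $\cU\le-\cV/\delta$. Concatenating and splitting paths gives the dynamic programming inequalities
\begin{equation}\label{DPP}
\cU(\sigma(0))\le\A_T(\sigma)+e^{-\delta T}\cU(\sigma(T))\le\A_\infty(\sigma).
\end{equation}
The first holds for every $p$-absolutely continuous path on $[0,T]$, and the second for every $\sigma\in AC_{p,\delta}(\cMp)$.

For $\cF:\cMp\to\R$, define
$$
\lip\cF(\mu):=\lim_{r\to0^+}\operatorname{Lip}\left(\cF|_{B_r(\mu)}\right),\qquad
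|\partial\cF|(\mu):=\limsup_{\nu\to\mu}\frac{(\cF(\mu)-\cF(\nu))^+}{W_p(\mu,\nu)}.
$$
Clearly $|\partial\cF|\le\lip\cF$. The next statement is a metric form of \eqref{HJE}, of the kind studied in \cite{AF,GS}.

\begin{prop}\label{SlopeProp}
If $\cU\not\equiv-\infty$, then $\cU$ is finite and locally Lipschitz, and
$$
\lip\cU=|\partial\cU|=\ell,\qquad\text{where }\ \ell:=\big(q(-\delta\cU-\cV)\big)^{1/q}.
$$
\end{prop}

\begin{proof}
1. Let $\gamma:[0,h]\to\cMp$ be a constant speed geodesic from $\mu$ to $\nu$. By \eqref{DPP},
\begin{equation}\label{geo}
\cU(\mu)\le e^{-\delta h}\cU(\nu)+\int_0^he^{-\delta t}\left(\frac{W_p(\mu,\nu)^p}{ph^p}-\cV(\gamma(t))\right)dt.
\end{equation}
So if $\cU$ is finite at one point, it is finite everywhere. Fix $\mu_0$, and take $r$ so small that $\cV$ is bounded on $B_{2r}(\mu_0)$. This ball contains all geodesics with endpoints in $B_r(\mu_0)$. On $B_r(\mu_0)$, $\cU$ is bounded above because $\cU\le-\cV/\delta$, and bounded below by \eqref{geo} with $\mu=\mu_0$ and $h=1$.

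Now take distinct $\mu,\nu\in B_r(\mu_0)$, $s>0$ and $h=W_p(\mu,\nu)/s$. Then
$$
\frac{\cU(\mu)-\cU(\nu)}{W_p(\mu,\nu)}\le\frac1s\left[\frac{e^{-\delta h}-1}h\,\cU(\nu)+\frac1h\int_0^he^{-\delta t}\left(\frac{s^p}p-\cV(\gamma(t))\right)dt\right].
$$
With $s=1$, this shows that $\cU$ is Lipschitz on $B_r(\mu_0)$. We may therefore send $r\to0$ with $s$ fixed, and obtain
$$
\lip\cU(\mu_0)\le\frac1s\left(\frac{s^p}p+\frac{\ell(\mu_0)^q}q\right).
$$
The infimum of the right side over $s>0$ is $\ell(\mu_0)$.

2. Suppose that $|\partial\cU|(\mu)<m<m'<\ell(\mu)$, and define $c>0$ by $2c=(\ell(\mu)^q-(m')^q)/q$. Choose $r>0$ such that
$$
\cU(\nu)\ge\cU(\mu)-mW_p(\mu,\nu),\qquad\cV(\nu)\le\cV(\mu)+c
$$
whenever $W_p(\mu,\nu)\le r$. Let $\sigma\in AC_{p,\delta}(\cMp)$ start at $\mu$. Let $\tau$ be the smaller of $1$ and the first time at which $W_p(\mu,\sigma(t))=r$, and put $\phi(t):=\cU(\mu)-m'W_p(\mu,\sigma(t))$. By Young's inequality, for a.e.\ $t<\tau$,
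$$
\dot\phi-\delta\phi+\frac1p\|\dot\sigma\|^p-\cV(\sigma)\ge-\frac{(m')^q}q-\delta\cU(\mu)-\cV(\mu)-c=c.
$$
Multiply by $e^{-\delta t}$ and integrate over $[0,\tau]$. Since $\cU(\sigma(\tau))\ge\phi(\tau)+(m'-m)W_p(\mu,\sigma(\tau))$, we get
$$
\A_\infty(\sigma)\ge\A_\tau(\sigma)+e^{-\delta\tau}\cU(\sigma(\tau))\ge\cU(\mu)+e^{-\delta}\min\{c,(m'-m)r\}.
$$
Taking the infimum over $\sigma$ gives a contradiction.
\end{proof}

We will often pass between $\cMp$ and $E$ by means of the following proposition, which is proved in the appendix. For $p=2$ it is essentially contained in \cite{GT}.

\begin{prop}\label{LiftProp}
Let $\cF:\cMp\to\R$, $X\in E$ and $\mu=\law X$.
\begin{enumerate}
\item[(i)] If $\xi\in\nabla^\pm\cF(\mu)$, then $\xi(X)\in D^\pm F(X)$.
\item[(ii)] If $P\in D^\pm F(X)$ and $\xi(X)=\E[P\,|\,X]$, then $\xi\in\nabla^\pm\cF(\mu)$.
\end{enumerate}
\end{prop}

We also recall that $X\mapsto\|X\|^p$ is continuously Fr\'echet differentiable on $E$ with derivative $pJ(X)$, and that $\|J(X)\|=\|X\|^{p-1}$.

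\section{Minimizing paths}\label{MinSec}

Along a minimizer, $\cU$ decreases as fast as its local Lipschitz constant allows. In a space with a smooth norm this forces Fr\'echet differentiability, an observation that goes back to Fitzpatrick \cite{F}.

\begin{proof}(of Theorem \ref{flowThm})
1. By \cite[Proposition 8.4.6]{AGS}, for a.e.\ $t>0$,
$$
W_p\big(\sigma(t+h),(\mathrm{id}+hv(t))_\#\sigma(t)\big)=o(|h|)\qquad\text{as }h\to0.
$$
Since $\cU$ is locally Lipschitz, $u(t):=\cU(\sigma(t))$ is locally absolutely continuous. Given $t$, choose $X\in E$ with law $\sigma(t)$, and write $D:=v(X,t)$ and $\ell:=\ell(\sigma(t))$. For a.e.\ $t$ we then have $\|D\|=\|\dot\sigma(t)\|$ and
\begin{equation}\label{dirder}
U(X+hD)=U(X)+h\dot u(t)+o(|h|),
\end{equation}
for $h$ of either sign. Moreover, for a.e.\ $t$,
\begin{equation}\label{balance}
e^{\delta t}\frac d{dt}\left(\A_t(\sigma)+e^{-\delta t}u(t)\right)=\dot u(t)+\frac{\|D\|^p}p+\frac{\ell^q}q.
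\end{equation}
The map $X\mapsto\law X$ is $1$-Lipschitz. So by Proposition \ref{SlopeProp}, the Lipschitz constant of $U$ on balls shrinking to $X$ is at most $\ell+o(1)$.

2. Assume (a). By \eqref{DPP}, the left side of \eqref{balance} vanishes. On the other hand, $|\dot u(t)|\le\ell\|D\|$ by \eqref{dirder}. Equality therefore holds in Young's inequality, so that for a.e.\ $t$
$$
\ell=\|D\|^{p-1},\qquad\dot u(t)=-\ell\|D\|.
$$
We claim that $U$ has Fr\'echet derivative $-J(D)$ at $X$. If $D=0$, then $\ell=0$ and this is clear. Otherwise $\ell\|\cdot\|$ has Fr\'echet derivative $J(D)$ at $D$. Given $\eta>0$, choose $\epsilon>0$ such that
$$
\ell\|D+Y'\|\le\ell\|D\|+\ip{J(D)}{Y'}+\eta\|Y'\|\qquad\text{whenever }\|Y'\|=\epsilon.
$$
For $Y\ne0$, put $s:=\|Y\|/\epsilon$. As $Y\to0$, \eqref{dirder} gives
\begin{align*}
U(X+Y)&\le U(X+sD)+(\ell+o(1))\,s\|D-Y/s\|\\
&\le U(X)-\ip{J(D)}Y+\eta\|Y\|+o(\|Y\|)
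\end{align*}
and
\begin{align*}
U(X+Y)&\ge U(X-sD)-(\ell+o(1))\,s\|D+Y/s\|\\
&\ge U(X)-\ip{J(D)}Y-\eta\|Y\|-o(\|Y\|).
\end{align*}
This proves the claim. Since $J(D)$ is a function of $X$, Proposition \ref{LiftProp}(ii) yields (b). That (b) implies (c) is immediate.

3. Assume (c) and $\alpha\le\alpha_*$. For a.e.\ $t$ we have $-J(D)\in D^-U(X)$, by Proposition \ref{LiftProp}(i). Using \eqref{dirder} with both signs of $h$ gives $\dot u(t)=-\|D\|^p$. By H\"older's inequality and Proposition \ref{SlopeProp},
\begin{equation}\label{superU}
\ell(\mu)=|\partial\cU|(\mu)\le\|\xi\|_{L^q(\mu)}\qquad\text{for all }\xi\in\nabla^-\cU(\mu).
\end{equation}
Hence $\ell^q\le\|D\|^p$, and the right side of \eqref{balance} is nonpositive. It follows that
$$
\A_T(\sigma)+e^{-\delta T}u(T)\le\cU(\sigma(0)),\qquad T>0.
$$
By \eqref{Ulower} and Lemma \ref{TailLem}, $\liminf_{T\to\infty}e^{-\delta T}u(T)\ge0$. Thus $\A_\infty(\sigma)\le\cU(\sigma(0))$.
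\end{proof}

\section{A mean value inequality}\label{MVSec}

In this section we show that the superdifferentials of a continuous functional control its increments in all directions, including those that split mass. We need the following form of the smooth variational principle \cite{BP}; see \cite[Theorem 2.28]{M}.

\begin{lem}\label{VarLem}
Let $f$ be a lower semicontinuous function on a reflexive Banach space, with values in $(-\infty,\infty]$ and bounded below. Suppose $\epsilon,r>0$ and $f(z_0)<\inf f+\epsilon$. Then there are a point $z$ and a Fr\'echet subgradient $z^*$ of $f$ at $z$ such that
$$
\|z-z_0\|<r,\qquad f(z)<\inf f+\epsilon,\qquad\|z^*\|\le\epsilon/r.
$$
\end{lem}

\begin{thm}\label{MVThm}
Let $\cF\in C(\cMp)$, and let $O\subset E$ be nonempty, open and convex. Suppose that
$$
K:=\{\xi(Z):Z\in O,\ \xi\in\nabla^+\cF(\law Z)\}
$$
is bounded in $E^*$. Then $K\neq\emptyset$, and
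$$
F(Y)-F(X)\le\sup_{P\in K}\ip P{Y-X},\qquad X,Y\in O.
$$
\end{thm}

With all of $D^+F(Z)$ in place of the vector fields $\xi(Z)$, this would be a standard consequence of the approximate mean value theorem of Zagrodny (see \cite{M}). The point is to control what is lost when a supergradient is conditioned on $Z$. We do so along segments of finitely many particles that do not collide. Such segments were used for a different purpose by Cavagnari, Savar\'e and Sodini \cite{CSS}.

\begin{proof}
1. Suppose that $X,Y\in O$ take finitely many values, and let $c<F(Y)-F(X)$. Put $D:=Y-X$. We will find $P\in K$ with $\ip PD>c$. This suffices: it shows that $K\ne\emptyset$, both sides of the desired inequality are then continuous in $(X,Y)$, and finitely valued random variables are dense in $E$.

Write $X_t:=X+tD$ and $f(t):=F(X_t)$. Let $(x_i,d_i)$, $1\le i\le N$, be the distinct values of $(X,D)$. The points $x_i+td_i$ are distinct for all but finitely many $t$. Since $f$ is continuous and $f(1)-f(0)>c$, there is an interval $[a,b]\subset[0,1]$ containing no exceptional time, with
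$$
f(b)-f(a)>c(b-a).
$$
For $t\in[a,b]$ the points $x_i+td_i$ are uniformly separated. So the maps $x_i+td_i\mapsto d_i$ extend to maps $w_t:\R^d\to\R^d$ with a common Lipschitz constant $L$, and
\begin{equation}\label{feedback}
D=w_t(X_t),\qquad t\in[a,b].
\end{equation}

2. Choose $t_1\in(a,b)$ with $f(t_1)-f(a)>c(t_1-a)$. For small $\eta>0$, the function $\phi(t):=ct+\eta/(b-t)$ satisfies $(f-\phi)(t_1)>(f-\phi)(a)$. Hence $f-\phi$ attains its maximum over $[a,b)$ at some $t_*\in(a,b)$. Note that $\phi'(t_*)>c$.

3. Let $B\subset O\times(a,b)$ be a closed ball of $E\times\R$ centered at $(X_{t_*},t_*)$, so small that $(Z,t)\mapsto F(Z)$ is bounded on it. Define
$$
\Phi_n(Z,t):=F(Z)-\phi(t)-(t-t_*)^2-n\|Z-X_t\|^p
$$
on $B$, and $\Phi_n:=-\infty$ outside $B$. Apply Lemma \ref{VarLem} to $-\Phi_n$ with $\epsilon=1/n$ and $r=1$. We obtain $(Z_n,\tau_n)\in B$ with $\Phi_n(Z_n,\tau_n)>\sup\Phi_n-1/n$, and Fr\'echet supergradients $(Q_n,s_n)$ of $\Phi_n$ at these points with $(Q_n,s_n)\to0$.

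Set $Y_n:=Z_n-X_{\tau_n}$. As $\sup\Phi_n\ge(f-\phi)(t_*)\ge(f-\phi)(\tau_n)$, we have
$$
(\tau_n-t_*)^2+n\|Y_n\|^p\le F(Z_n)-F(X_{\tau_n})+\frac1n.
$$
The right side is bounded, so $Y_n\to0$. Since $F$ is continuous and $\{X_t:t\in[a,b]\}$ is compact, the right side then tends to $0$. Therefore
\begin{equation}\label{penalty}
\tau_n\to t_*,\qquad n\|Y_n\|^p\to0.
\end{equation}
In particular, $(Z_n,\tau_n)$ is interior to $B$ for large $n$. Varying $Z$ and $t$ separately gives
$$
P_n:=npJ(Y_n)+Q_n\in D^+F(Z_n),\qquad np\ip{J(Y_n)}D=\phi'(\tau_n)+2(\tau_n-t_*)+s_n.
$$
By \eqref{penalty}, it follows that
\begin{equation}\label{twolimits}
\ip{P_n}D\to\phi'(t_*),\qquad\|P_n\|\,\|Y_n\|\le np\|Y_n\|^p+\|Q_n\|\,\|Y_n\|\to0.
\end{equation}

4. By Proposition \ref{LiftProp}(ii), $\bar P_n:=\E[P_n\,|\,Z_n]$ belongs to $K$. Since $w_{\tau_n}(Z_n)\in E$ is a function of $Z_n$, its pairing with $P_n-\bar P_n$ vanishes. So \eqref{feedback} gives
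$$
|\ip{P_n-\bar P_n}D|=|\ip{P_n-\bar P_n}{w_{\tau_n}(X_{\tau_n})-w_{\tau_n}(Z_n)}|\le2L\|P_n\|\,\|Y_n\|.
$$
By \eqref{twolimits}, $\ip{\bar P_n}D\to\phi'(t_*)>c$.
\end{proof}

\begin{cor}\label{SubCor}
If $\cF$ is a continuous subsolution of \eqref{HJE}, then $\cF$ is locally Lipschitz and
$$
\delta\cF+\frac1q(\lip\cF)^q+\cV\le0\qquad\text{on }\cMp.
$$
\end{cor}

\begin{proof}
Fix $\mu$ and set $a_r:=\sup_{B_{3r}(\mu)}(-\delta\cF-\cV)$, which is finite for small $r$. Given $\nu,\nu'\in B_r(\mu)$, choose $X,Y\in E$ with these laws and $\|X-Y\|=W_p(\nu,\nu')$. Let $O$ be the open ball of radius $2r$ about $X$. It contains $Y$, and the laws of its elements lie in $B_{3r}(\mu)$. Hence $\|P\|^q\le qa_r$ for all $P\in K$. Theorem \ref{MVThm} gives $a_r\ge0$ and
$$
|\cF(\nu)-\cF(\nu')|\le(qa_r)^{1/q}W_p(\nu,\nu').
$$
Now send $r\to0$.
\end{proof}

\section{Hamilton-Jacobi equations}\label{HJESec}

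We are ready to prove Theorems \ref{mainThm} and \ref{equivThm}. Instead of doubling variables, we compare sub- and supersolutions with the action along paths, as in the classical optimality principles of control theory. Supersolutions require one more lemma.

\begin{lem}\label{StepLem}
Let $\cG$ be a supersolution of \eqref{HJE}, $\mu\in\cMp$ and $\epsilon>0$. There are $T>0$ and a Lipschitz path $\sigma:[0,T]\to\cMp$ with $\sigma(0)=\mu$ and
\begin{equation}\label{good}
\A_T(\sigma)+e^{-\delta T}\cG(\sigma(T))\le\cG(\mu)+\epsilon\int_0^Te^{-\delta t}dt.
\end{equation}
\end{lem}

\begin{proof}
Put $a:=-\delta\cG(\mu)-\cV(\mu)$. If $a\le0$, the constant path works. Otherwise let $m:=(qa)^{1/q}$, and choose $\lambda\in(0,m)$ with $m^{q-1}(m-\lambda)<\epsilon$. Conditional expectation does not increase the $L^q$ norm, so Proposition \ref{LiftProp}(ii) gives
\begin{equation}\label{liftsuper}
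\delta G(Z)+\frac1q\|P\|^q+V(Z)\ge0,\qquad Z\in E,\ P\in D^-G(Z).
\end{equation}

Fix $X$ with law $\mu$. We claim that, for all small $r>0$,
\begin{equation}\label{decrease}
\inf_{\|Y-X\|\le r}G(Y)\le G(X)-\lambda r.
\end{equation}
By lower semicontinuity the infimum is finite for small $r$. If \eqref{decrease} fails, apply Lemma \ref{VarLem} to $G$, set equal to $+\infty$ outside this closed ball. We obtain $Z$ and $P\in D^-G(Z)$ with $\|Z-X\|<r$, $G(Z)<G(X)+\lambda r$ and $\|P\|\le\lambda$. By \eqref{liftsuper},
$$
0\le\delta G(X)+\delta\lambda r+\frac{\lambda^q}q+V(Z).
$$
The right side tends to $(\lambda^q-m^q)/q<0$ as $r\to0$. This proves the claim.

Take $r=Tm^{q-1}$, and choose $Y$ with $\|Y-X\|\le r$ and $G(Y)\le G(X)-\lambda r+r^2$. The path $\sigma(t):=\law(X+\frac tT(Y-X))$ has speed at most $m^{q-1}$. As $T\to0$,
\begin{align*}
\A_T(\sigma)+e^{-\delta T}\cG(\sigma(T))&\le\cG(\mu)+T\left(\frac{m^q}p+a-\lambda m^{q-1}\right)+o(T)\\
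&=\cG(\mu)+Tm^{q-1}(m-\lambda)+o(T).
\end{align*}
Thus \eqref{good} holds for small $T$.
\end{proof}

\begin{proof}(of Theorem \ref{mainThm})
1. Suppose $\cU\not\equiv-\infty$. By Proposition \ref{SlopeProp}, $\cU$ is locally Lipschitz, and by \eqref{superU} it is a supersolution. If $\xi\in\nabla^+\cU(\mu)$ and $\law X=\mu$, then $\xi(X)\in D^+U(X)$. Consequently $\|\xi\|_{L^q(\mu)}\le\lip\cU(\mu)=\ell(\mu)$, and $\cU$ is a subsolution.

2. Let $\cF$ be a continuous subsolution, and let $\sigma\in AC_{p,\delta}(\cMp)$ have finite action. By Corollary \ref{SubCor}, $f(t):=\cF(\sigma(t))$ is locally absolutely continuous, $\delta f\le-\cV(\sigma)$, and
$$
-\dot f\le\lip\cF(\sigma)\,\|\dot\sigma\|\le\frac1p\|\dot\sigma\|^p-\delta f-\cV(\sigma)\qquad\text{a.e.}
$$
Multiplying by $e^{-\delta t}$ and integrating gives
$$
\cF(\sigma(0))\le\A_T(\sigma)+e^{-\delta T}f(T)\le\A_T(\sigma)-\frac1\delta e^{-\delta T}\cV(\sigma(T)).
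$$
As the action is finite, $e^{-\delta t}\cV(\sigma(t))$ is integrable. It therefore tends to $0$ along some sequence $T\to\infty$, and $\cF(\sigma(0))\le\A_\infty(\sigma)$. Hence $\cF\le\cU$; in particular $\cU\not\equiv-\infty$. This proves (i), and (ii) follows from \eqref{Ulower}.

3. Let $\alpha<\alpha_*$, and let $\cG$ be a supersolution satisfying \eqref{class}. Increasing $\kappa$, we may assume $\kappa_0<\kappa<\kappa_+$. Then $g(\kappa)>\alpha$, so Lemma \ref{CalLem} applies with some $\theta<1$.

Fix $\mu$ and $\epsilon>0$. Call a $p$-absolutely continuous path $\sigma:[0,T]\to\cMp$ \emph{good} if it starts at $\mu$ and satisfies \eqref{good}. Good paths exist by Lemma \ref{StepLem}. Applying that lemma at $\sigma(T)$ and concatenating shows that each good path has a good extension to a longer interval.

Combine \eqref{good} with \eqref{class} and Lemma \ref{CalLem}. The terms $\kappa e^{-\delta T}R(T)^p$ cancel, so every good path satisfies
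\begin{equation}\label{energy}
\frac{1-\theta}p\int_0^Te^{-\delta t}\|\dot\sigma\|^pdt\le\cG(\mu)+\kappa W_p(\mu,\varrho)^p+C+\frac{\epsilon+|\beta|}\delta.
\end{equation}

4. Start from any good path $\sigma_1$ on $[0,T_1]$. Given a good path $\sigma_k$ on $[0,T_k]$, let $T_k^*\in(T_k,\infty]$ be the supremum of the final times of its good extensions. Choose a good extension $\sigma_{k+1}$ whose final time satisfies
$$
T_{k+1}-T_k\ge\tfrac12\min\{1,T_k^*-T_k\}.
$$
Let $\sigma$ be the union of these paths, and $T_\infty:=\lim_kT_k$.

Suppose $T_\infty<\infty$. By \eqref{energy} and the completeness of $\cMp$, $\sigma$ extends to a $p$-absolutely continuous path on $[0,T_\infty]$. This path is good because $\cG$ is lower semicontinuous. So it has a good extension to $[0,T_\infty+h]$ for some $h>0$. Then $T_k^*-T_k\ge h$ for all $k$, which forces $T_k\to\infty$, a contradiction.

Thus $T_\infty=\infty$, and $\sigma\in AC_{p,\delta}(\cMp)$ by \eqref{energy}. Lemma \ref{TailLem} and \eqref{class} give $\liminf_ke^{-\delta T_k}\cG(\sigma(T_k))\ge0$. Passing to the limit in \eqref{good}, we find
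$$
\cU(\mu)\le\A_\infty(\sigma)\le\cG(\mu)+\epsilon/\delta.
$$
Hence $\cU\le\cG$. Finally, $\cU$ satisfies \eqref{class} by (ii), since $\kappa_0<\kappa_+$. Together with (i), this proves (iii).
\end{proof}

\begin{proof}(of Theorem \ref{equivThm})
1. Both ``if'' statements follow from Proposition \ref{LiftProp}(i).

2. Let $\cF$ be a supersolution, $P\in D^-F(X)$ and $\xi(X)=\E[P\,|\,X]$. Write $r=F(X)$. By Proposition \ref{LiftProp}(ii), $H(X,r,\xi(X))\ge0$. Choose random variables $X',P_1,P_2,\dots$ on $\Omega$ such that each $(X',P_i)$ has the law of $(X,P)$, and the $P_i$ are conditionally independent given $X'$. By (H1) and (H3),
$$
H\left(X',r,\frac{P_1+\dots+P_n}n\right)\le H(X,r,P).
$$
The averages converge to $\xi(X')$ in $E^*$, by the law of large numbers conditionally on $X'$ and dominated convergence. Therefore $H(X,r,P)\ge H(X,r,\xi(X))\ge0$.

3. Let $\cF$ be a subsolution, $P_0\in D^+F(X)$ and $\eta>0$. Let $O$ be a small ball about $X$, and define $K$ as in Theorem \ref{MVThm}. Each element $\xi(Z)$ of $K$ lies in $D^+F(Z)$ and satisfies $H(Z,F(Z),\xi(Z))\le0$. So $K$ is bounded under either hypothesis of the theorem. By (H2), after shrinking $O$,
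$$
K\subset K_\eta:=\{P\in E^*:H(X,F(X),P)\le\eta\}.
$$
For $D\in E$ and small $t>0$, Theorem \ref{MVThm} gives
$$
t\ip{P_0}D-o(t)\le F(X)-F(X-tD)\le t\sup_{P\in K_\eta}\ip PD.
$$
Since $K_\eta$ is closed and convex and $E$ is reflexive, the Hahn-Banach theorem implies $P_0\in K_\eta$. We conclude by sending $\eta\to0$.
\end{proof}

We end with three examples. The Dirac mass at $x$ is denoted by $\dirac_x$, and $e_1$ is a unit vector.

\begin{ex}[The constants are optimal]\label{PowerEx}
Let $\cV(\mu)=\alpha\int|x|^pd\mu$, so that \eqref{Vgrowth} holds with $\varrho=\dirac_0$ and $\beta=0$. For $0<s<\delta/p$, the path $t\mapsto\dirac_{e^{st}e_1}$ has action
$$
\frac{s^p/p-\alpha}{\delta-ps}.
$$
If $\alpha>\alpha_*$, this tends to $-\infty$ as $s\uparrow\delta/p$. By Theorem \ref{mainThm}(i), equation \eqref{HJE} then has no viscosity solution at all.

If $\alpha<\alpha_*$, let $\cF(\mu):=-\kappa_+\int|x|^pd\mu$. By Proposition \ref{LiftProp}, the only element of $\nabla^\pm\cF(\mu)$ is $\xi=-p\kappa_+J$, and
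$$
\delta\cF(\mu)+\frac1q\|\xi\|^q_{L^q(\mu)}+\cV(\mu)=(\alpha-g(\kappa_+))\int|x|^pd\mu=0.
$$
So $\cF$ is a viscosity solution. It differs from $\cU$ by \eqref{Ulower}.
\end{ex}

\begin{ex}[Continuity is needed]\label{USCEx}
Let $\Delta\subset\cMp$ be the closed set of Dirac masses, and let $\cV:=\min\{\operatorname{dist}(\cdot,\Delta),1\}$. Then $\cU$ is a bounded viscosity solution. Define the upper semicontinuous functional
$$
\cF:=0\ \text{ on }\Delta,\qquad\cF:=-1/\delta\ \text{ on }\cMp\setminus\Delta.
$$
We have $\nabla^+\cF\subset\{0\}$ everywhere. Off $\Delta$ this holds because $\cF$ is locally constant, and on $\Delta$ it follows by testing with nearby Dirac masses. As $\delta\cF+\cV\le0$, $\cF$ is a subsolution.

However, the path $t\mapsto\frac12(\dirac_{ste_1}+\dirac_{-ste_1})$ has speed $s$ and is at distance $st$ from $\Delta$. Its action is
$$
\frac{s^p}{p\delta}-\int_0^\infty e^{-\delta t}\min\{st,1\}\,dt=-\frac s{\delta^2}+o(s)\qquad\text{as }s\to0^+.
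$$
Hence $\cU(\dirac_0)<0=\cF(\dirac_0)$.
\end{ex}

\begin{ex}[Convexity is needed]\label{NonconvexEx}
Let $d=1$ and $p=2$. Put $h(z):=(\min\{z,1-z\})^+$ and
$$
H_0(P):=\min\{\E h(P),\E h(-P)\}+(\|P\|-1)^+,\qquad M(X):=\min_{a\in\R}\E|X-a|.
$$
Both functions are Lipschitz, and $H_0$ is even. The Hamiltonian $H(X,r,P):=r+H_0(P)+M(X)$ is coercive and satisfies (H1) and (H2). We show that $\cH(\mu,\cF,\nabla\cF)=0$ has two Lipschitz viscosity solutions.

Let $\cF_1$ be the functional with lift $-M$. As $M$ is convex and continuous, any $P\in D^\pm M(X)$ is a subgradient in the sense of convex analysis. If $a$ attains the minimum in $M(X)$, then
$$
\E|X+Y-a|-\E|X-a|\ge M(X+Y)-M(X)\ge\ip PY,\qquad Y\in E.
$$
Thus $|P|\le1$, and $P=\operatorname{sign}(X-a)$ on $\{X\ne a\}$. If $P$ is a function of $X$, it takes at most one value in $(-1,1)$, and so $H_0(\pm P)=0$. By Proposition \ref{LiftProp}(i), $\cF_1$ is a viscosity solution.

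Now let $P$ equal $\pm\frac12$ with equal probabilities. Then $\ip PY\le M(Y)$ for all $Y$, so $-P\in D^+(-M)(0)$. Since $H_0(-P)=\frac14$, the lift $-M$ is not a subsolution of
\begin{equation}\label{Hilbert}
F+H_0(DF)+M=0\qquad\text{in }E.
\end{equation}

By the theorems of Crandall and Lions \cite{CL}, an equation of this form on a Hilbert space, with $H_0$ and $M$ Lipschitz, has exactly one uniformly continuous viscosity solution $F_2$, and comparison holds in that class. Comparing $F_2$ with its translates shows that it is Lipschitz. By uniqueness, $F_2(X\circ\tau)=F_2(X)$ for every invertible measure preserving map $\tau$ of $\Omega$. By \eqref{rearrange} below, $F_2$ is the lift of a Lipschitz functional $\cF_2$. This is a viscosity solution by Proposition \ref{LiftProp}(i). It differs from $\cF_1$, because $-M$ does not solve \eqref{Hilbert}.
\end{ex}

\appendix

\section{Lifted differentials}

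Here we prove Proposition \ref{LiftProp}. Every Borel probability measure on a Polish space is the law of a random variable on $\Omega$. We also use the following standard fact; see \cite[Lemma 5.23]{CD}. If $A,A':\Omega\to\R^k$ have the same law, there are invertible measure preserving maps $\tau_n$ of $\Omega$, defined up to null sets, with
\begin{equation}\label{rearrange}
|A-A'\circ\tau_n|\le1/n\qquad\text{a.e.}
\end{equation}
To construct them, partition $\R^k$ into small cubes and match their preimages under $A$ and $A'$.

\begin{proof}(of Proposition \ref{LiftProp})
Replacing $\cF$ by $-\cF$, it is enough to treat superdifferentials.

1. Let $\xi\in\nabla^+\cF(\mu)$ and $Y\in E$. Put $\nu=\law(X+Y)$ and take $\pi\in\Gamma_0(\mu,\nu)$; note that $W_p(\mu,\nu)\le\|Y\|$. For $\psi\in C_c^\infty(\R^d)$ and $s:=\min\{p,2\}>1$,
$$
|\psi(y)-\psi(x)-\nabla\psi(x)\cdot(y-x)|\le C_\psi|y-x|^s.
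$$
So $\ip{\nabla\psi(X)}Y$ and $\int\nabla\psi(x)\cdot(y-x)\,d\pi$ each differ from $\int\psi\,d(\nu-\mu)$ by at most $C_\psi\|Y\|^s$. Consequently,
$$
F(X+Y)\le F(X)+\ip{\xi(X)}Y+2\|\xi-\nabla\psi\|_{L^q(\mu)}\|Y\|+2C_\psi\|Y\|^s+o(\|Y\|).
$$
Since $\|\xi-\nabla\psi\|_{L^q(\mu)}$ can be made arbitrarily small, (i) follows.

2. Let $P\in D^+F(X)$ and $\xi(X)=\E[P\,|\,X]$. Given $\epsilon>0$, choose $r>0$ such that
\begin{equation}\label{Fsuper}
F(X+Y)\le F(X)+\ip PY+\epsilon\|Y\|,\qquad\|Y\|<r.
\end{equation}
We claim that for any pair $(X',Y')$, on any probability space, with $\law X'=\mu$ and $\|Y'\|_{L^p}<r$,
\begin{equation}\label{strong}
\cF(\law(X'+Y'))\le\cF(\mu)+\E[\xi(X')\cdot Y']+\epsilon\|Y'\|_{L^p}.
\end{equation}
Only the law of $(X',Y')$ matters here. By gluing, we may assume that the pair is defined on $\Omega$ together with some $P'$, where $(X',P')$ has the law of $(X,P)$, and $P'$ and $Y'$ are conditionally independent given $X'$. Then $\ip{P'}{Y'}=\E[\xi(X')\cdot Y']$.

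Apply \eqref{rearrange} to $A=(X,P)$ and $A'=(X',P')$, and set $Y_n:=(X'+Y')\circ\tau_n-X$. Then
$$
\law(X+Y_n)=\law(X'+Y'),\qquad\|Y_n\|\to\|Y'\|,\qquad\ip P{Y_n}\to\ip{P'}{Y'}.
$$
Using $Y_n$ in \eqref{Fsuper} proves \eqref{strong}. Applied to optimal plans, \eqref{strong} gives the inequality in Definition \ref{ViscDef}.

3. It remains to check that $\xi\in\mathrm{CoTan}_\mu\cMp$. By the Hahn-Banach theorem, it suffices to show that $\int\xi\cdot w\,d\mu=0$ for every $w\in L^p(\mu;\R^d)$ with $\nabla\cdot(w\mu)=0$.

For such $w$, the constant path $\mu$ solves the continuity equation with velocity $w$. The superposition principle \cite[Theorem 8.2.1]{AGS} provides a process $(Z_t)_{t\in[0,1]}$ with
$$
\law Z_t=\mu,\qquad Z_t=Z_0+\int_0^tw(Z_s)\,ds.
$$
In particular, $\|Z_s-Z_0\|_{L^p}\le s\|w\|_{L^p(\mu)}$. For any Lipschitz field $\tilde w$,
$$
\|w(Z_s)-w(Z_0)\|_{L^p}\le2\|w-\tilde w\|_{L^p(\mu)}+s\operatorname{Lip}(\tilde w)\|w\|_{L^p(\mu)}.
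$$
Lipschitz fields are dense in $L^p(\mu;\R^d)$, so $(Z_t-Z_0)/t\to w(Z_0)$ in $L^p$ as $t\to0$. Take $X'=Z_0$ and $Y'=Z_t-Z_0$ in \eqref{strong}, whose left side is then $\cF(\mu)$. Cancel this term, divide by $t$, and send $t\to0$ and then $\epsilon\to0$. We get $\int\xi\cdot w\,d\mu\ge0$. The same holds for $-w$, which completes the proof.
\end{proof}

\end{document}
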